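\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{obs}[thm]{Observation}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\KK}{\mathbf{K}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\LO}{\mathbf{LO}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\emb}{\mathrm{Emb}}
\newcommand{\cleq}{\trianglelefteq}
\newcommand{\fraisse}{Fra\"iss\'e }

\begin{document}

\title{On iterated trees and dividing-lines inside NIP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that NIP finitely homogeneous structures fall into infinitely many trace equivalence classes, and that no theory of bounded arity trace defines all of them. The examples form a strict chain of Ramsey classes, obtained by repeatedly putting a structure on the nodes of a tree. They give infinitely many prime collapse-of-indiscernibles dividing-lines that separate unstable NIP theories. Ordered fields and non-trivially valued fields are on the wild side of every one of these lines. Among o-minimal expansions of ordered groups, the first new line is exactly the boundary between linear structures and fields.
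\end{abstract}

\section{Introduction}\label{Sec_Intro}

Several familiar dividing-lines ask whether a theory can code all members of some class of finite structures, using tuples as points and a fixed list of formulas as relations. Coding linear orders is instability, coding graphs is the independence property, and coding hypergraphs gives the higher independence properties. Guingona and Hill \cite{GH} studied the class $\C_\KK$ of theories that code an algebraically trivial \fraisse class $\KK$. In Walsberg's terminology \cite{W1}, these are the theories that \emph{trace define} the limit of $\KK$. Two classes give the same dividing-line exactly when their limits are \emph{trace equivalent}, meaning that the theory of each trace defines the other.

Hypergraphs of increasing arity give infinitely many such lines \cite{GH}, but every NIP theory is on the tame side of all of them. A line of this kind can separate two NIP theories only if the limit of $\KK$ is itself NIP. So we are led to the following problem.
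\begin{quote}
\emph{Are there only finitely many NIP finitely homogeneous structures up to trace equivalence? Can all of them at least be coded in a single theory of bounded arity?}
\end{quote}
For stable structures, both answers are yes. Stable finitely homogeneous structures are interpretable in $(\mathbb{Q},<)$ by work of Lachlan \cite{Lachlan}, and by a result of Bodor reported in \cite{W1}, the infinite ones are all trace equivalent to a pure set. Among NIP structures, $(\mathbb{Q},<)$ gives a second class, and the ordered leaves of a generic binary tree give a third, which is essentially ternary (compare \cite{BBM,MPT}).

Simon \cite[Section 8]{Simon} has proposed extending the classification of stable finitely homogeneous structures to NIP. Walsberg \cite{W1} has conjectured that there are finitely many trace equivalence classes in each fixed arity, and the binary NIP case is also raised in \cite{BBM}. We have not seen the problem above posed in exactly this form. It asks whether the collapse seen in the stable case survives in NIP when the arity is allowed to grow.

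We show that both answers are no. The first step of the construction already shows what happens.
\begin{itemize}
\item Take the leaves of a binary tree. A pair of distinct leaves $x,y$ names a node $x\wedge y$, their meet. A set of $n$ leaves has quadratically many pairs, but it names only $n-1$ nodes.
\item Now order the nodes linearly, with no regard for the shape of the tree. The comparison of $x\wedge y$ with $z\wedge w$ is a relation on four leaves which can be changed without changing anything on three of them. Since there are so few nodes, this relation does not create the independence property.
\end{itemize}
Instead of a linear order, one can put any structure on the nodes, including another tree of which they are the leaves. This defines an operation $\TT$ on \fraisse classes. Starting from the class $\KK_0$ of linear orders, we set $\KK_{m+1}=\TT(\KK_m)$.

Our main result (Theorem \ref{Thm_main}) is that $\KK_m$ is a Ramsey class of arity $2^{m+1}$ with an NIP limit, and that no theory of smaller arity trace defines it. The classes $\C_{\KK_m}$ therefore form a strictly decreasing chain. Each is characterized by the failure of indiscernibles to identify one particular pair of types. Each is also \emph{prime}: a disjoint union of theories belongs to it only if one of the summands does. The arity of our examples is unbounded, so they do not bear on Walsberg's conjecture for a fixed arity.

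The new lines also separate classical theories. All ordered fields and all non-trivially valued fields trace define every $\KK_m$ (Theorem \ref{Thm_fields}), while ordered vector spaces and Presburger arithmetic do not trace define $\KK_1$. It follows that an o-minimal expansion of an ordered group has a model defining a real closed field if and only if it has an un-collapsed $\KK_1$-indiscernible (Corollary \ref{Cor_omin}). Linearity has been characterized before, by Zarankiewicz bounds \cite{BCSTT} and by local trace definability \cite{W2}. Here the obstruction is a single Ramsey structure in a finite language.

Several ingredients come from earlier work. Passing from leaves to their splitting points is the idea of the Erd\H{o}s--Hajnal stepping-up lemma. Recovering splitting points as slopes comes from the semialgebraic versions of that lemma \cite{CFPSS,EMRS}; see also \cite{CST}. The use of the Ramsey property to show that arity cannot be lowered appears in Meir, Papadopoulos and Touchard \cite{MPT}. The equivalence between coding a Ramsey class and having an un-collapsed indiscernible is in \cite{GH,W1}, and the argument for primality extends the one given for hypergraphs in \cite{GH}.

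\subsection{Outline of the paper}

\begin{description}
\item[Section \ref{Sec_Intro}:] We finish this section with definitions and one standard fact.
\item[Section \ref{Sec_Trees}:] We define $\TT$ and prove that it preserves the Ramsey property.
\item[Section \ref{Sec_Tests}:] We isolate pairs of types that control the collapse of indiscernibles, show that $\TT$ doubles their length, and deduce the hierarchy.
\item[Section \ref{Sec_Cases}:] We locate fields, linear structures and hypergraphs in the hierarchy. The case of the real field supplies the proof that our examples are NIP.
\item[Section \ref{Sec_Open}:] We list some remaining questions.
\end{description}

\subsection{Notation and conventions}

\begin{conv}
Theories are complete and may be many-sorted. \fraisse classes are in finite relational languages, contain the empty structure, and have infinite limits. If $\KK$ has limit $\A$, we write $A$ for its universe and $T_\KK$ for its theory. Recall that $T_\KK$ eliminates quantifiers, that $\A$ is saturated, and that every countable structure whose finite substructures are in $\KK$ embeds in $\A$. Types are over the empty set unless parameters are shown.
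\end{conv}

\begin{defn}
A theory $T$ \emph{trace defines} $\KK$ if there are $M\models T$, a finite tuple of variables $x$, a map $f:A\to M^x$, and formulas $\phi_R$ such that
\[
\A\models R(\bar a)\iff M\models\phi_R(f\bar a)
\]
whenever $R$ is equality or a relation symbol of $\KK$. We write $\C_\KK$ for the class of such theories, and $\KK\cleq\KK'$ if $T_{\KK'}\in\C_\KK$.
\end{defn}

Parameters make no difference, since they can be added to $f$ as constant coordinates. By compactness, it suffices to find a map $f$ on each finite member of $\KK$, with the same formulas for all members. A theory that interprets a member of $\C_\KK$ is in $\C_\KK$. By quantifier elimination and composition of maps, $\KK\cleq\KK'$ implies $\C_{\KK'}\subseteq\C_\KK$.

\begin{defn}
A theory is \emph{$k$-ary} if every formula is equivalent to a Boolean combination of formulas with at most $k$ free variables each.
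\end{defn}

\begin{defn}
A class $\KK$ is \emph{Ramsey} if for all $P,B\in\KK$ and $0<k<\omega$ there is $D\in\KK$ such that every $k$-coloring of the set $\emb(P,D)$ of embeddings is constant on the embeddings into some copy of $B$ in $D$. We then write $D\to(B)^P_k$.

We call a \fraisse class \emph{admissible} if it is Ramsey, its language has a symbol that linearly orders every member, and it is \emph{algebraically trivial}: every subset of its limit is algebraically closed. By Ramsey's theorem, the class $\LO$ of finite linear orders is admissible.
\end{defn}

\begin{defn}
A map $g:A\to M^x$ is a \emph{$\KK$-indiscernible} if $\tp(\bar a)=\tp(\bar b)$ implies $\tp(g\bar a)=\tp(g\bar b)$ for all tuples $\bar a,\bar b$ from $A$. It is \emph{un-collapsed} if the converse also holds.
\end{defn}

\begin{fact}[\cite{Scow,GHS}]\label{Fact_model}
Let $\KK$ be a Ramsey \fraisse class, and let $f:A\to M^x$ be any map. There is a $\KK$-indiscernible $g$ in an elementary extension of $M$ that is \emph{based on $f$}. That is, for each type $p$ of $T_\KK$, any formula true of $f\bar a$ for all $\bar a\models p$ is true of $g\bar a$ for all $\bar a\models p$.
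\end{fact}

\section{Putting a structure on the nodes of a tree}\label{Sec_Trees}

In Subsection \ref{Subsec_construction} we define $\TT(\KK)$ and state Theorem \ref{Thm_admissible}, which says that it is admissible whenever $\KK$ is. Subsection \ref{Subsec_labelled} treats trees whose nodes merely carry labels from a finite set. In Subsection \ref{Subsec_proof} we prove the theorem by taking the labels to be the elements of a Ramsey witness in $\KK$.

\subsection{The construction}\label{Subsec_construction}

\begin{defn}
A \emph{tree} on a non-empty finite linear order $(B,<)$ is a rooted binary tree whose leaves, read from left to right, are the elements of $B$. Every vertex that is not a leaf has a left child and a right child, and is called a \emph{node}. We write $N(B)$ for the set of nodes, and $x\wedge y$ for the node at which the paths from the root to two distinct leaves $x,y$ separate. Define
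\[
C(x,y,z)\iff x<y<z\ \text{ and }\ x\wedge z=y\wedge z.
\]
For $x<y<z$, the nodes $x\wedge y$ and $y\wedge z$ are distinct and lie on the path to $y$. The relation $C(x,y,z)$ says that $x\wedge y$ is the one farther from the root. The tree is determined by $(B,<,C)$. Every non-empty $B'\subseteq B$ carries an induced tree, whose nodes we identify with the meets of pairs from $B'$, so that $N(B')\subseteq N(B)$.

An infinite structure $(B,<,C)$ is a tree if its non-empty finite substructures are trees. Its set of nodes is the directed union of theirs.
\end{defn}

\begin{defn}
Let $\KK$ be admissible. A non-empty member of $\TT(\KK)$ is a finite tree $B$ together with an arbitrary structure from $\KK$ on the set $N(B)$. We regard it as a relational structure \emph{on the leaves}. Its language consists of $<$, $C$, and a $2k$-ary symbol $R^\wedge$ for each $k$-ary symbol $R$ of $\KK$, where
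\[
R^\wedge(x_1,y_1,\dots,x_k,y_k)\iff x_i\neq y_i\text{ for all $i$, and }N(B)\models R(x_1\wedge y_1,\dots,x_k\wedge y_k).
\]
We also include the empty structure. Note that the linear order which $\KK$ puts on $N(B)$ need not respect the tree in any way.
\end{defn}

\begin{obs}\label{Obs_types}
The class $\TT(\KK)$ is hereditary. Its embeddings are the embeddings of trees that induce embeddings of the structures on the nodes. The quantifier-free type of a tuple $\bar a$ is determined by its order type together with the quantifier-free type of the tuple of nodes $(a_i\wedge a_j:a_i<a_j)$. Here both types include equalities, and the equalities between nodes determine $C$.
\end{obs}

\begin{thm}\label{Thm_admissible}
If $\KK$ is admissible, then $\TT(\KK)$ is an admissible \fraisse class.
\end{thm}

We will often want to assign the same element of $\A$ to several nodes. The next lemma lets us replace such an assignment by an injective one.

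\begin{lemma}\label{Lemma_twins}
Let $\KK$ be an algebraically trivial \fraisse class with limit $\A$, let $X$ be a countable set, and let $g:X\to A$. There is an injection $h:X\to A$ such that $\tp(h\bar x)=\tp(g\bar x)$ whenever the entries of $g\bar x$ are distinct.
\end{lemma}
\begin{proof}
By saturation, we may assume that $X$ is finite. Suppose $g(x)=g(y)$ with $x\neq y$. The type of $g(x)$ over $g(X)\setminus\{g(x)\}$ is non-algebraic, so it has a realization outside $g(X)$. Change the value at $x$ to this realization. If $g\bar x$ had distinct entries, then its type is unchanged. The image has gained one element, so after finitely many such steps the map is injective.
\end{proof}

\subsection{Labelled trees}\label{Subsec_labelled}

Let $\Sigma$ be a non-empty finite set. A \emph{$\Sigma$-tree} is a finite tree whose nodes are labelled by elements of $\Sigma$, and embeddings must preserve the labels of meets. We write $P*_\sigma Q$ for the $\Sigma$-tree with root labelled $\sigma$, left subtree $P$ and right subtree $Q$. We write $P[Q]$ for the result of replacing every leaf of $P$ by a copy of $Q$, and we call the nodes that come from $P$ \emph{outer}. Choosing one leaf from each copy of $Q$ gives a copy of $P$ whose nodes are the outer nodes.

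The Ramsey property for $\Sigma$-trees is a consequence of Milliken's theorem \cite{Milliken}. We include a direct induction, similar to that of \cite{BP} for unlabelled trees.

\begin{lemma}\label{Lemma_nodes}
For every $\Sigma$-tree $B$, every $\sigma\in\Sigma$ and every $k$, there is a $\Sigma$-tree $D$ such that every $k$-coloring of the nodes of $D$ labelled $\sigma$ is constant on the nodes labelled $\sigma$ of some copy of $B$.
\end{lemma}
\begin{proof}
By iteration, it suffices to treat two colors. Call a copy red (or blue) if all of its nodes labelled $\sigma$ are red (or blue). We show by induction on $B'$ that some $D$ always contains a red copy of $B$ or a blue copy of $B'$. This is trivial if $B'$ is a single leaf. Let $B'=B'_0*_\tau B'_1$, and let $D_0,D_1$ work for $B'_0,B'_1$. If $\tau\neq\sigma$, then $D_0*_\tau D_1$ works.

If $\tau=\sigma$, take $D=B[D_0*_\sigma D_1]$, and suppose there is no red copy of $B$. Then some outer node $t$ labelled $\sigma$ is blue. The left subtree of $t$ contains a copy of $D_0$, hence a blue copy of $B'_0$. Likewise, its right subtree contains a blue copy of $B'_1$. Their union is a blue copy of $B'$ with root $t$.
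\end{proof}

\begin{lemma}\label{Lemma_labelled}
For all $\Sigma$-trees $P,B$ and every $k$, there is a $\Sigma$-tree $D$ with $D\to(B)^P_k$.
\end{lemma}
\begin{proof}
We use induction on $|P|$. If $P$ is a single leaf, then $B[B]$ works for two colors: either one of the inner copies of $B$ is red, or we can choose a blue leaf in each. Iterating handles $k$ colors.

Let $P=P_0*_\sigma P_1$. Given a $k$-coloring of the copies of $P$, call a subtree \emph{regular} if any two copies of $P$ in it that have the same root have the same color. We claim that for every $\Sigma$-tree $E$ there is $E^+$ which contains a regular copy of $E$ under every $k$-coloring.

For a single leaf, take $E^+=E$. For $E=E_0*_\tau E_1$, use the induction hypothesis for $P_0$ and $P_1$ to choose
\[
Q_0\to(E_0^+)^{P_0}_k,\qquad Q_1\to(E_1^+)^{P_1}_{\ell},\qquad\text{where }\ell=k^{|\emb(P_0,Q_0)|},
\]
and put $E^+=Q_0*_\tau Q_1$. If $\tau\neq\sigma$, no copy of $P$ is rooted at the root of $E^+$. If $\tau=\sigma$, such copies correspond to elements of $\emb(P_0,Q_0)\times\emb(P_1,Q_1)$. Using first $Q_1$ and then $Q_0$, we find copies of $E_1^+$ and $E_0^+$ on whose union all of them have one color. In either case, passing to regular copies of $E_0$ and $E_1$ on the two sides gives a regular copy of $E$. This proves the claim.

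Now let $E$ be given by Lemma \ref{Lemma_nodes} for $B,\sigma,k$, and put $D=E^+$. In a regular copy of $E$, color each node labelled $\sigma$ by the color of the copies of $P$ rooted there, arbitrarily if there are none. Lemma \ref{Lemma_nodes} yields the required copy of $B$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_admissible}}\label{Subsec_proof}

\begin{proof}
We begin with the Ramsey property. Let $P,B\in\TT(\KK)$ be non-empty, and fix $k$. Choose a non-empty $\Sigma\in\KK$ with
\[
\Sigma\to(N(B))^{N(P)}_k.
\]
Each embedding $\alpha:N(P)\to\Sigma$ turns $P$ into a $\Sigma$-tree $P_\alpha$, and each embedding $\beta:N(B)\to\Sigma$ turns $B$ into a $\Sigma$-tree $B_\beta$. Let $B^*$ be a $\Sigma$-tree containing every $B_\beta$. Applying Lemma \ref{Lemma_labelled} once for each $\alpha$, we obtain a $\Sigma$-tree $D$ with the following property. Whenever the copies of the $P_\alpha$ in $D$ are $k$-colored, there is a copy of $B^*$ in which the color of a copy of $P_\alpha$ depends only on $\alpha$.

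Apply Lemma \ref{Lemma_twins} to the labelling $N(D)\to\Sigma$. This gives a structure from $\KK$ on $N(D)$ such that the labelling is an embedding on every subset on which it is injective. Thus $D$ becomes a member of $\TT(\KK)$ in which every copy of $P_\alpha$ is a copy of $P$, and every copy of $B_\beta$ is a copy of $B$.

Given a $k$-coloring of $\emb(P,D)$, take a copy of $B^*$ as above. Let $\chi(\alpha)$ be the color of the copies of $P_\alpha$ in it, chosen arbitrarily if there are none. By the choice of $\Sigma$, there is $\beta$ such that $\chi(\beta\circ\iota)$ is the same for all embeddings $\iota:N(P)\to N(B)$. Consider a copy of $B_\beta$ inside our copy of $B^*$. Every copy of $P$ in it is a copy of some $P_{\beta\circ\iota}$, so all have the same color. Hence $D\to(B)^P_k$.

For joint embedding, place two trees on the two sides of a new root. By Lemma \ref{Lemma_twins}, some member of $\KK$ consists of disjoint copies of their structures on nodes and one further point, and we use it for the nodes of the new tree. A hereditary Ramsey class with joint embedding has amalgamation \cite{Nesetril}, so $\TT(\KK)$ is a \fraisse class. Its members are linearly ordered by $<$.

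Finally, let $x\in B\in\TT(\KK)$. Replace $x$ by any tree with $n$ leaves, and extend the structure on $N(B)$ to the $n-1$ new nodes in any way that stays in $\KK$. Each of the $n$ new leaves has the same quantifier-free type over $B\setminus\{x\}$ as $x$. As $n$ is arbitrary, the limit of $\TT(\KK)$ is algebraically trivial.
\end{proof}

\section{Tests and the collapse of indiscernibles}\label{Sec_Tests}

We next show that, for the classes we consider, one pair of types decides whether a theory is in $\C_\KK$. We call such a pair a test. Its length is a lower bound for the arity of every theory in $\C_\KK$ (Corollary \ref{Cor_arity}), and the operation $\TT$ doubles that length (Proposition \ref{Prop_double}).

\subsection{Tests}

\begin{defn}
Let $\KK$ be a \fraisse class with limit $\A$, and let $r\geq2$. An \emph{$r$-test} for $\KK$ is a pair $(p,q)$ of different complete types of $r$-tuples with distinct entries, satisfying the following conditions.
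\begin{description}
\item[(T1)] The types $p$ and $q$ agree on every proper subset of their variables.
\item[(T2)] There is a finite set $F$ of maps $A\to A$ with this property. Whenever $\bar a,\bar b\in A^n$ have different types, there are $f_1,\dots,f_r\in F$ and indices $i_1,\dots,i_r$ such that one of the tuples
\[
(f_1(a_{i_1}),\dots,f_r(a_{i_r})),\qquad(f_1(b_{i_1}),\dots,f_r(b_{i_r}))
\]
realizes $p$ and the other realizes $q$.
\end{description}
The maps in $F$ need not be definable, and they need not be embeddings.
\end{defn}

\begin{example}\label{Ex_LO}
The pair $(x_1<x_2,\ x_1>x_2)$ is a $2$-test for $\LO$. Condition (T1) is clear. Embed the lexicographic product $\mathbb{Q}\times\{0,1\}$ in $\mathbb{Q}$, and let $f_\varepsilon(a)$ be the image of $(a,\varepsilon)$. Then $f_0(a)<f_1(a')$ if $a\leq a'$, and $f_0(a)>f_1(a')$ otherwise. This gives (T2).
\end{example}

In the following proposition, the equivalence of items 1 and 2 is known \cite{GH,W1}.

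\begin{prop}\label{Prop_collapse}
Let $\KK$ be an admissible class with an $r$-test $(p,q)$. For any theory $T$, the following are equivalent:
\begin{enumerate}
\item $T\in\C_\KK$.
\item Some model of $T$ has an un-collapsed $\KK$-indiscernible.
\item Some model of $T$ has a $\KK$-indiscernible that sends realizations of $p$ and of $q$ to tuples of different types.
\item There are $M\models T$, a map $g:A\to M^x$, and a formula $\phi$ that is true of $g\bar a$ for all $\bar a\models p$ and false of $g\bar a$ for all $\bar a\models q$.
\end{enumerate}
\end{prop}
\begin{proof}
If $f$ witnesses item 1, then an indiscernible based on $f$ witnesses it with the same formulas, so it is un-collapsed. The implications 2$\implies$3$\implies$4 are immediate.

Assume item 4, let $F$ be as in (T2), and put $G(a)=(g(f(a)))_{f\in F}$. For each $n$, there are finitely many expressions
\[
\phi\big(g(f_1(a_{i_1})),\dots,g(f_r(a_{i_r}))\big)\qquad(f_k\in F,\ i_k\leq n),
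\]
and each is a formula in $G(a_1),\dots,G(a_n)$. By (T2), their truth values determine $\tp(\bar a)$. So equality and every relation of $\A$ are Boolean combinations of them, and $G$ witnesses item 1.
\end{proof}

\begin{cor}\label{Cor_arity}
Let $\KK$ be an admissible class with an $r$-test.
\begin{enumerate}
\item No $(r-1)$-ary theory belongs to $\C_\KK$.
\item If the many-sorted disjoint union of theories $T_i$ $(i\in I)$ belongs to $\C_\KK$, then some $T_i$ does.
\end{enumerate}
\end{cor}
\begin{proof}
Let $(p,q)$ be the test, let $\bar a\models p$ and $\bar b\models q$, and let $g$ be a $\KK$-indiscernible.

For item 1, any $r-1$ coordinates of $g\bar a$ come from at most $r-1$ entries of $\bar a$. By (T1) and indiscernibility, they have the same type as the corresponding coordinates of $g\bar b$. In an $(r-1)$-ary theory this gives $\tp(g\bar a)=\tp(g\bar b)$, so item 3 of Proposition \ref{Prop_collapse} fails.

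For item 2, choose $g$ in a model of the disjoint union with $\tp(g\bar a)\neq\tp(g\bar b)$. Let $g_i$ consist of the coordinates of $g$ in the sorts of $T_i$. Each $g_i$ is indiscernible. A type in a disjoint union is determined by its restrictions to the summands, so $\tp(g_i\bar a)\neq\tp(g_i\bar b)$ for some $i$. By Proposition \ref{Prop_collapse}, $T_i\in\C_\KK$.
\end{proof}

\subsection{Doubling a test}

To turn an $r$-test into a $2r$-test, we name each of its $r$ points by a separate pair of leaves. Joining these pairs into one tree takes $r-1$ more nodes. The following lemma ensures that the extra nodes reveal nothing about which of the two types is present.

\begin{lemma}\label{Lemma_padding}
Let $\KK$ be admissible with limit $\A$, and let $n<\omega$. There are an embedding $e:\A\to\A$ and distinct $c_1,\dots,c_n\in A\setminus e(A)$ such that $\tp(e\bar a,\bar c)$ depends only on $\tp(\bar a)$.
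\end{lemma}
\begin{proof}
Apply Lemma \ref{Lemma_twins} to a map $A\sqcup\{1,\dots,n\}\to A$ extending the identity. This gives an embedding $h:\A\to\A$ and a tuple $\bar d$ of $n$ distinct elements outside its image. Take an indiscernible based on $a\mapsto(h(a),\bar d)$. It lies in a countable model of $T_\KK$, which we may identify with $\A$. Being based on this map, it has the form $a\mapsto(e(a),\bar c)$, where $e$ is an embedding and $\bar c$ is a fixed tuple of distinct elements outside $e(A)$. The last assertion is indiscernibility.
\end{proof}

\begin{prop}\label{Prop_double}
If an admissible class $\KK$ has an $r$-test, then $\TT(\KK)$ has a $2r$-test.
\end{prop}
\begin{proof}
Let $\A$ and $\A'$ be the limits of $\KK$ and $\TT(\KK)$. Let $(p,q)$ be the test, and let $F$ witness (T2). Fix $e$ and $c_1,\dots,c_{r-1}$ as in Lemma \ref{Lemma_padding}. Fix also a tree $U$ with $r$ leaves and nodes $u_1,\dots,u_{r-1}$.

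\medskip
\emph{The types.} Suppose $X_1,\dots,X_r$ are countable trees and
\[
h:N(X_1)\sqcup\dots\sqcup N(X_r)\to A
\]
is an injection. Replace the $k$th leaf of $U$ by $X_k$, for each $k$. Map the nodes of the resulting tree injectively into $A$, using $e\circ h$ on the nodes of the $X_k$ and $u_j\mapsto c_j$ on the rest, and pull back the structure of $\A$. Call the result $U(\bar X,h)$. Its finite substructures are in $\TT(\KK)$, so it embeds in $\A'$.

Choose $x_k<y_k$ in $X_k$ for each $k$. The tuple $(x_1,y_1,\dots,x_r,y_r)$ is increasing, and it induces the tree $U$ with every leaf split in two. Its nodes are the $u_j$ and the $x_k\wedge y_k$. By the choice of $e$ and $\bar c$, its type depends only on
\[
s=\tp\big(h(x_1\wedge y_1),\dots,h(x_r\wedge y_r)\big).
\]
We denote this type by $\hat s$. Since $e$ is an embedding, $\hat p\neq\hat q$. We claim that $(\hat p,\hat q)$ is a test.

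\medskip
\emph{Condition (T1).} Deleting $x_k$ or $y_k$ removes exactly the node $x_k\wedge y_k$. The types $p$ and $q$ agree on the other $r-1$ variables. By the choice of $e$ and $\bar c$, the structures on all the remaining nodes agree as well. So $\hat p$ and $\hat q$ agree after any one variable is deleted.

\medskip
\emph{Condition (T2).} Let $X$ be the tree obtained from $\A'$ by splitting every leaf $a$ into two leaves $a^0<a^1$. Its nodes are those of $\A'$ and the new nodes $a^0\wedge a^1$. Choose an embedding $\nu:N(\A')\to\A$. Choose also a strictly increasing map $\mu:A'\to A$, which exists because $\A$ is infinite, linearly ordered and saturated. Define $g:N(X)\to A$ to be $\nu$ on the old nodes, and put $g(a^0\wedge a^1)=\mu(a)$.

For each $\bar f=(f_1,\dots,f_r)\in F^r$, take $r$ copies $X_1,\dots,X_r$ of $X$. Let $G_{\bar f}$ be the map on $N(X_1)\sqcup\dots\sqcup N(X_r)$ that equals $f_k\circ g$ on the $k$th copy. Let $h_{\bar f}$ be the injection obtained from it by Lemma \ref{Lemma_twins}, and fix an embedding of $U(\bar X,h_{\bar f})$ in $\A'$. For $k\leq r$ and $\varepsilon\in\{0,1\}$, consider the map $A'\to A'$ that sends $a$ to the image of $a^\varepsilon\in X_k$. Let $F'$ be the finite set of all these maps, as $\bar f$, $k$ and $\varepsilon$ vary.

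Now let $\bar a,\bar b$ be $n$-tuples from $\A'$ of different types. We first find a list of quadruples $(i,\varepsilon,j,\delta)$, each satisfying $a_i^\varepsilon<a_j^\delta$ and $b_i^\varepsilon<b_j^\delta$, such that the two tuples
\begin{equation}\label{Eq_nodes}
\big(g(a_i^\varepsilon\wedge a_j^\delta)\big)_{(i,\varepsilon,j,\delta)}\qquad\text{and}\qquad\big(g(b_i^\varepsilon\wedge b_j^\delta)\big)_{(i,\varepsilon,j,\delta)}
\end{equation}
have different types in $\A$.
\begin{itemize}
\item If $\bar a$ and $\bar b$ have different order types, use the quadruples $(i,0,i,1)$. The tuples (\ref{Eq_nodes}) are then $\mu\bar a$ and $\mu\bar b$, which have different order types.
\item Otherwise, use the quadruples $(i,0,j,0)$ with $a_i<a_j$. The tuples (\ref{Eq_nodes}) are then the images under $\nu$ of the tuples of meets. They have different types by Observation \ref{Obs_types}.
\end{itemize}

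Apply (T2) for $\KK$ to the tuples (\ref{Eq_nodes}). We obtain $\bar f\in F^r$ and $r$ quadruples from the list. Use the $k$th quadruple to select an increasing pair of leaves in $X_k$, once from $\bar a$ and once from $\bar b$. Under $G_{\bar f}$, one of the two resulting $r$-tuples of meets realizes $p$ and the other realizes $q$. These are types of tuples with distinct entries, so the same holds under $h_{\bar f}$. Hence one of the two $2r$-tuples of leaves realizes $\hat p$ and the other realizes $\hat q$. They are obtained from $\bar a$ and $\bar b$ using the same indices and the same maps from $F'$, as required.
\end{proof}

\subsection{The hierarchy}

\begin{defn}
Let $\KK_0=\LO$ and $\KK_{m+1}=\TT(\KK_m)$. We write $T_m$ for $T_{\KK_m}$ and $\C_m$ for $\C_{\KK_m}$.
\end{defn}

\begin{thm}\label{Thm_main}
For every $m<\omega$, the following hold.
\begin{enumerate}
\item $\KK_m$ is an algebraically trivial Ramsey class in a finite relational language of arity $2^{m+1}$, and it has a $2^{m+1}$-test.
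\item $T_m$ is unstable and NIP.
\item No $k$-ary theory with $k<2^{m+1}$ trace defines $\KK_m$.
\item $T_n\in\C_m$ if and only if $n\geq m$. In particular, $\C_0\supsetneq\C_1\supsetneq\C_2\supsetneq\cdots$.
\item A disjoint union of theories is in $\C_m$ only if one of the summands is.
\end{enumerate}
\end{thm}
\begin{proof}
Item 1 follows by induction from Example \ref{Ex_LO}, Theorem \ref{Thm_admissible} and Proposition \ref{Prop_double}. Items 3 and 5 then follow from Corollary \ref{Cor_arity}.

For item 4, we first check that $\KK\cleq\TT(\KK)$ for every admissible $\KK$. Given a non-empty $B\in\KK$, take a tree with a pair of sibling leaves $b^0<b^1$ for each $b\in B$. Put a structure from $\KK$ on its nodes so that $b\mapsto b^0\wedge b^1$ is an embedding. Under $b\mapsto(b^0,b^1)$, each relation $R$ is given by $R^\wedge$, and equality is given by equality. Thus $\C_{m+1}\subseteq\C_m$, and $T_n\in\C_m$ for $n\geq m$. If $n<m$, then $T_n$ is $2^{n+1}$-ary by quantifier elimination, so $T_n\notin\C_m$ by item 3.

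For item 2, $T_m$ is unstable because it defines an infinite linear order. In Theorem \ref{Thm_fields} below we show, without using the present item, that the theory of real closed ordered fields trace defines $\KK_m$. By quantifier elimination, every $\emptyset$-definable relation on the limit of $\KK_m$ is therefore the pullback, along one fixed map, of a relation definable in a real closed field. Real closed fields are NIP, so $T_m$ is NIP.
\end{proof}

This answers both parts of the problem from the introduction.

\begin{cor}
There are infinitely many NIP finitely homogeneous structures up to trace equivalence. No theory of bounded arity trace defines all of them. In particular, no finitely homogeneous structure interprets all of them.
\end{cor}

\section{Case studies}\label{Sec_Cases}

We now place some familiar theories in the hierarchy. Ordered and valued fields belong to every $\C_m$, linear ordered structures already lie outside $\C_1$, and the position of a generic hypergraph is determined by its arity.

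\subsection{Ordered and valued fields}

\begin{conv}
In this subsection, $K$ is an ordered field or a non-trivially valued field, and $|\cdot|$ is its absolute value or its valuation written multiplicatively. In both cases $K$ is a non-discrete topological field, and the relation $|u|<|v|$ is definable and open.
\end{conv}

We will recover the point assigned to a node as an approximate slope. For this reason, the induction needs a coding that tolerates small errors.

\begin{defn}
A \fraisse class $\KK$ is \emph{openly represented in $K^d$} if there are formulas $\phi_s$, one for each complete type $s$ of $T_\KK$ of a tuple with distinct entries, with the following property. For every $B\in\KK$, there are pairwise disjoint non-empty open sets $V_b\subseteq K^d$ $(b\in B)$ such that
\[
K\models\phi_s(v_1,\dots,v_n)\iff(b_1,\dots,b_n)\models s
\]
whenever $b_1,\dots,b_n\in B$ are distinct and $v_i\in V_{b_i}$ for each $i$.
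\end{defn}

Choosing one point in each $V_b$ shows that the theory of $K$ then trace defines $\KK$.

\begin{thm}\label{Thm_fields}
For every $m$, the class $\KK_m$ is openly represented in $K^{2m+1}$. Hence every theory that interprets an ordered field or a non-trivially valued field belongs to every $\C_m$.
\end{thm}
\begin{proof}
For $m=0$, use small neighborhoods of elements with strictly increasing absolute values. Suppose $\KK$ is admissible and openly represented in $K^d$. We represent $\TT(\KK)$ in $K\times K\times K^d$, writing points as triples $(w,a,b)$.

Let $s(x_1,\dots,x_n)$ be a type of distinct leaves. For each of its $n-1$ nodes, fix a pair $(i,j)$ such that the node is $x_i\wedge x_j$. Let $s'$ be the type of the resulting tuple of distinct nodes. Let $\phi_s$ be the conjunction of the following conditions.
\begin{enumerate}
\item[(i)] $|w_i|<|w_j|$ and $a_i\neq a_j$, whenever $s$ says $x_i<x_j$.
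\item[(ii)] Whenever $s$ says $x_i<x_j<x_k$: the inequality $|a_j-a_i|<|a_k-a_j|$ if $s$ contains $C(x_i,x_j,x_k)$, and the reverse strict inequality otherwise.
\item[(iii)] $\phi_{s'}$ holds of the slopes $(b_j-b_i)/(a_j-a_i)\in K^d$ of the fixed pairs. We omit this condition when $n=1$.
\end{enumerate}

Let $B\in\TT(\KK)$. Take open sets $V_t\subseteq K^d$ representing $N(B)$, and choose $v_t\in V_t$. Let $\ell(t)$ be the distance from the root to the node $t$. For a leaf $x$, let $S(x)$ be the set of nodes that have $x$ in their right subtree. For $\epsilon\in K\setminus\{0\}$, put
\[
a_x=\sum_{t\in S(x)}\epsilon^{\ell(t)},\qquad b_x=\sum_{t\in S(x)}\epsilon^{\ell(t)}v_t,
\]
and choose elements $w_x$ so that $|w_x|$ is strictly increasing in $x$.

Suppose $x<y$ and $t=x\wedge y$. The nodes strictly before $t$ on the path from the root contribute equally to $x$ and $y$. The node $t$ contributes only to $y$, and all other contributions come from nodes farther from the root. Hence
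\[
a_y-a_x=\epsilon^{\ell(t)}\big(1+\epsilon P_{xy}(\epsilon)\big),\qquad b_y-b_x=\epsilon^{\ell(t)}\big(v_t+\epsilon Q_{xy}(\epsilon)\big)
\]
for a polynomial $P_{xy}$ and a tuple of polynomials $Q_{xy}$. For $\epsilon$ close enough to $0$, it follows that:
\begin{itemize}
\item if $x<y$, then $|w_x|<|w_y|$, $a_x\neq a_y$, and $(b_y-b_x)/(a_y-a_x)\in V_{x\wedge y}$;
\item if $x<y<z$, then $|a_y-a_x|<|a_z-a_y|$ when $C(x,y,z)$ holds, and $|a_y-a_x|>|a_z-a_y|$ when it fails.
\end{itemize}
These are finitely many open conditions. They continue to hold when each point $(w_x,a_x,b_x)$ ranges over a suitable open neighborhood $W_x$, and the first condition makes these neighborhoods disjoint.

Take distinct leaves $x_1,\dots,x_n$ and a point in each $W_{x_i}$. Conditions (i) and (ii) hold exactly when $\bar x$ has the order and the tree prescribed by $s$. In that case the fixed pairs have distinct meets, and their slopes lie in the corresponding sets $V_t$. So (iii) holds exactly when the tuple of nodes realizes $s'$. Therefore $\phi_s$ holds exactly when $\bar x\models s$.
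\end{proof}

\subsection{Linear structures}

The preceding proof divides one difference by another. We now show that addition and order alone do not suffice, even for $\KK_1$. Call a partitioned formula $\psi(x;y)$ \emph{nested} if the sets $\psi(M;b)$ are linearly ordered by inclusion. Such formulas correspond to the basic relations studied in \cite{BCSTT}.

\begin{prop}\label{Prop_nested}
Suppose that every partitioned formula $\phi(x;y)$ of $T$, with $x$ and $y$ finite tuples, is equivalent to a Boolean combination of nested formulas $\psi(x;y)$. Then $T\notin\C_1$.
\end{prop}
\begin{proof}
Write $\prec$ for the order on nodes in $\KK_1$. Consider four leaves $x_1<x_2<x_3<x_4$ whose tree is $((x_1,x_2),(x_3,x_4))$. Put $s=x_1\wedge x_2$ and $t=x_3\wedge x_4$, and let $\rho$ be the root. Let $p$ be the type in which $s\prec t\prec\rho$, and let $q$ be the type in which $t\prec s\prec\rho$.

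Suppose $T\in\C_1$, and let $g$ be an un-collapsed $\KK_1$-indiscernible. By hypothesis, there is a nested formula $\psi$ such that
\[
\psi\big(g(x_1);g(x_2),g(x_3),g(x_4)\big)
\]
has one truth value on all realizations of $p$ and the opposite value on all realizations of $q$.

Take eight leaves forming the tree
\[
\Big(\big(x,((x',y),y')\big),\ \big((z_1,z_1'),(z_2,z_2')\big)\Big).
\]
Note that $x\wedge y=x\wedge y'$. Order the nodes so that the root is greatest and
\[
x'\wedge y\ \prec\ z_1\wedge z_1'\ \prec\ x\wedge y\ \prec\ z_2\wedge z_2'\ \prec\ x'\wedge y'.
\]
Then
\[
(x',y,z_1,z_1')\models p,\quad(x,y,z_1,z_1')\models q,\quad(x,y',z_2,z_2')\models p,\quad(x',y',z_2,z_2')\models q.
\]
Consider the two instances of $\psi$ with parameters $g(y,z_1,z_1')$ and $g(y',z_2,z_2')$. One contains $g(x)$ but not $g(x')$, and the other contains $g(x')$ but not $g(x)$. This contradicts nestedness.
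\end{proof}

\begin{cor}\label{Cor_linear}
Neither Presburger arithmetic nor the theory of a non-zero ordered vector space over an ordered division ring belongs to $\C_1$.
\end{cor}
\begin{proof}
We use the usual quantifier eliminations. In an ordered vector space, $\phi(x;y)$ is a Boolean combination of inequalities $\lambda(x)<\lambda'(y)$ between terms, and these are nested. In Presburger arithmetic one also needs congruences to fixed moduli. A congruence is a Boolean combination of formulas in $x$ alone and formulas in $y$ alone, and such formulas are nested.
\end{proof}

For o-minimal groups, Theorem \ref{Thm_fields} and Corollary \ref{Cor_linear} cover all cases, by the following theorem of Loveys--Peterzil and Peterzil--Starchenko.

\begin{fact}[\cite{LP,PS}]\label{Fact_trichotomy}
Let $T$ be an o-minimal theory expanding the theory of an ordered group. Either some model of $T$ defines a real closed field on an interval, or some model of $T$ is a reduct of an ordered vector space over an ordered division ring with some elements named.
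\end{fact}

\begin{cor}\label{Cor_omin}
Let $T$ be an o-minimal theory expanding the theory of an ordered group. The following are equivalent:
\begin{enumerate}
\item Some model of $T$ defines a real closed field.
\item $T\in\C_m$ for every $m$.
\item Some model of $T$ has an un-collapsed $\KK_1$-indiscernible.
\end{enumerate}
\end{cor}
\begin{proof}
The implication 1$\implies$2 is Theorem \ref{Thm_fields}, and 2$\implies$3 follows from Proposition \ref{Prop_collapse}. If item 1 fails, then by Fact \ref{Fact_trichotomy} a model of $T$ is definable in an ordered vector space. So $T\notin\C_1$ by Corollary \ref{Cor_linear}, and item 3 fails.
\end{proof}

\subsection{Hypergraphs}

Let $H_k$ be the theory of the generic $k$-uniform hypergraph, where $k\geq2$.

\begin{prop}
$H_k\in\C_m$ if and only if $k\geq2^{m+1}$.
\end{prop}
\begin{proof}
Since $H_k$ is $k$-ary, one direction is item 3 of Theorem \ref{Thm_main}. Suppose $k\geq r=2^{m+1}$. Let $\A$ be the limit of $\KK_m$, and let $(p,q)$ be an $r$-test. Form a hypergraph on $A\times\{1,\dots,r\}$ together with a set $E$ of $k-r$ further vertices. Its edges are the sets
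\[
\{(a_1,1),\dots,(a_r,r)\}\cup E\qquad(\bar a\models p).
\]
Embed it in a model of $H_k$, and send $a$ to the tuple listing $(a,1),\dots,(a,r)$ and $E$. The edge relation then gives item 4 of Proposition \ref{Prop_collapse}.
\end{proof}

In particular, for $m\geq1$ the class $\C_m$ contains the NIP theory $T_m$ and omits the theory of the random graph. So $\C_m$ is incomparable with the class of theories with the independence property.

\section{Open questions}\label{Sec_Open}

Our examples have arity a power of two, and the ordered binary tree has arity three.

\begin{ques}
For which $k$ is there an NIP finitely homogeneous structure that is trace definable in a $k$-ary theory but in no $(k-1)$-ary theory? Is $k=5$ possible?
\end{ques}

No single finitely homogeneous structure lies above all the NIP ones, but the chain $(\KK_m)_{m<\omega}$ might.

\begin{ques}
Is every NIP finitely homogeneous structure trace definable in some $T_m$? Is every one trace definable in a real closed field?
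\end{ques}

By Corollary \ref{Cor_omin}, the lines $\C_1,\C_2,\dots$ coincide on o-minimal expansions of ordered groups.

\begin{ques}
Is there a dp-minimal theory in $\C_m\setminus\C_{m+1}$ for every $m$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BCSTT} A. Basit, A. Chernikov, S. Starchenko, T. Tao and C.-M. Tran. Zarankiewicz's problem for semilinear hypergraphs. \emph{Forum Math. Sigma} 9 (2021).

\bibitem{BBM} M. Bodirsky, B. Bodor and P. Marimon. Taking model-complete cores. arXiv:2512.21278.

\bibitem{BP} M. Bodirsky and D. Piguet. Finite trees are Ramsey under topological embeddings. Preprint, 2010.

\bibitem{CST} A. Chernikov, S. Starchenko and M. E. M. Thomas. Ramsey growth in some NIP structures. \emph{J. Inst. Math. Jussieu} 20 (2021).

\bibitem{CFPSS} D. Conlon, J. Fox, J. Pach, B. Sudakov and A. Suk. Ramsey-type results for semi-algebraic relations. \emph{Trans. Amer. Math. Soc.} 366 (2014).

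\bibitem{EMRS} M. Eli\'a\v{s}, J. Matou\v{s}ek, E. Rold\'an-Pensado and Z. Safernov\'a. Lower bounds on geometric Ramsey functions. \emph{SIAM J. Discrete Math.} 28 (2014).

\bibitem{GH} V. Guingona and C. D. Hill. On positive local combinatorial dividing-lines in model theory. arXiv:1702.06102.

\bibitem{GHS} V. Guingona, C. D. Hill and L. Scow. Characterizing model-theoretic dividing lines via collapse of generalized indiscernibles. \emph{Ann. Pure Appl. Logic} 168 (2017).

\bibitem{Lachlan} A. H. Lachlan. Structures coordinatized by indiscernible sets. \emph{Ann. Pure Appl. Logic} 34 (1987).

\bibitem{LP} J. Loveys and Y. Peterzil. Linear o-minimal structures. \emph{Israel J. Math.} 81 (1993).

\bibitem{MPT} N. Meir, A. Papadopoulos and P. Touchard. Generalised indiscernibles, dividing lines, and products of structures. Preprint, 2023.

\bibitem{Milliken} K. R. Milliken. A Ramsey theorem for trees. \emph{J. Combin. Theory Ser. A} 26 (1979).

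\bibitem{Nesetril} J. Ne\v{s}et\v{r}il. Ramsey classes and homogeneous structures. \emph{Combin. Probab. Comput.} 14 (2005).

\bibitem{PS} Y. Peterzil and S. Starchenko. A trichotomy theorem for o-minimal structures. \emph{Proc. London Math. Soc.} 77 (1998).

\bibitem{Scow} L. Scow. Characterization of NIP theories by ordered graph-indiscernibles. \emph{Ann. Pure Appl. Logic} 163 (2012).

\bibitem{Simon} P. Simon. NIP $\omega$-categorical structures: the rank 1 case. arXiv:1807.07102.

\bibitem{W1} E. Walsberg. Trace definability I: preservation and characterizations. arXiv:2504.05566.

\bibitem{W2} E. Walsberg. Trace definability II: model-theoretic linearity. arXiv:2605.12323.

\end{thebibliography}

\end{document}
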